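# Dissections of convex polyhedral surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the least number of pieces into which one convex polyhedral surface must be cut in order to assemble another one of the same area. For any target and any prescribed curvatures, almost every surface with $n$ vertices requires at least $n-4$ pieces. For surfaces of unit area and bounded diameter, $O(n)$ pieces always suffice. The best previous lower bound that we know for such surfaces, due to Demaine and Kamata, is $2$.

## 1. Introduction

By the Wallace–Bolyai–Gerwien theorem, a polyhedral surface can be cut into finitely many pieces that assemble into any other one of the same area. For convex surfaces, very few pieces are often enough. G. Theobald turned the surface of a cube into that of a regular tetrahedron with 2 pieces (see [CDD, Section 3.1]). A doubly covered regular $n$-gon, however large $n$ is, becomes a tetrahedron with a single piece [DDD].

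A dissection with a single piece is essentially a *common unfolding*, and the existence of common unfoldings is a well-known problem [DOR, Chapter 25]. Only recently did E. D. Demaine and T. Kamata [DKa] show that some pairs of convex surfaces, in fact all pairs with sufficiently general curvatures, have none. We know of no argument that forces a third piece, except when one surface is much longer than the other. This leaves the following form of the problem.

**1.1. Problem.** Does a bounded number of pieces suffice for all convex polyhedral surfaces of unit area and bounded diameter? If not, how does the number of pieces grow with the number of vertices?

**1.2. Outline.** By a *convex sphere* we mean an oriented 2-sphere with a metric that is flat outside finitely many cone points, each of curvature in $]0,2\pi[$. The curvatures sum to $4\pi$. By Alexandrov's theorem [Ale], these are the boundaries of convex polytopes and the doubly covered convex polygons. The space $C(\kappa)$ of convex spheres of area 1 with labeled cone points of curvatures $\kappa=(\kappa_1,\dots,\kappa_n)$ has real dimension $2n-6$.

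A *dissection* of $\Sigma$ into $\Sigma'$ is a Riemannian isometry $f:\Sigma\setminus G\to\Sigma'\setminus G'$, where $G,G'$ are finite unions of points and geodesic segments that contain all cone points. Its *pieces* are the components of $\Sigma\setminus G$. A piece may have any number of sides, may be turned over, and need not be embeddable in the plane.

We solve Problem 1.1: the growth is linear.

- For every $\Sigma'$ of area 1 and every $\kappa$, the spheres in $C(\kappa)$ that admit a $k$-piece dissection into $\Sigma'$ form a set of dimension at most $2k+2$. So, almost every $\Sigma\in C(\kappa)$ requires at least $n-4$ pieces (Theorem 4.4).
- Any two convex spheres of area 1, with at most $n$ cone points and intrinsic diameter at most $D$, admit a dissection with at most $10^5D^3n$ pieces (Theorem 5.1).

We do not determine the optimal constants. Nor do we decide whether two Platonic solids can have a common unfolding, since the lower bound concerns generic spheres.

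**1.2.1. Toy example.** Suppose that a single polygon is glued side to side in two ways, giving $\Sigma$ and $\Sigma'$. Deform it so that $\Sigma'$ and the curvatures of $\Sigma$ do not change. The velocities of its vertices form a new polygon, whose signed area can be computed through either gluing. As $\Sigma'$ does not move, this area is $0$. Through $\Sigma$, it is the value of Thurston's area form on the velocity of $\Sigma$. That form is negative definite transversally to scaling and rotation. So, there is almost no room for $\Sigma$ to move.

**1.2.2. General case.** Two things spoil this argument. First, the pieces can rotate with respect to each other, which accounts for $k-1$ parameters. Second, the two gluings can subdivide a straight part of the boundary differently. A side made of two segments of lengths $l_1,l_2$, which change at rates $m_1,m_2$ and turn with angular velocity $t$, produces an error $\frac12t(m_1l_2-l_1m_2)$. The number of such errors is not bounded in terms of $k$.

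However, the errors are arranged along a train track on a closed surface of Euler characteristic $4-2k$. On each component of the track, they sum to a single angular velocity times an intersection number. The latter can be nonzero only if the component uses a handle of the surface or has four boundary circles of holonomy $-1$. The total available curvature is $8\pi$, and this allows at most $k+2$ such components.

**1.2.3. Brief sketch of the exposition.** Section 2 collects known and elementary facts. Section 3 contains two lemmas on train tracks. We prove the lower bound in Section 4 and the upper one in Section 5.

**1.3. Related works.** The closest work is [DKa], which treats $k=1$. It writes both gluings as linear equations and applies a field embedding to the signed area. Its conclusion holds for all shapes with almost all curvatures, but not when one surface is a Platonic solid. Ours holds for all curvatures and all targets, for almost all shapes, and gives nothing for $n\leqslant5$. Computing one signed area through both gluings is the starting point of [DKa]. The use of curvature in our Lemma 3.2 is a topological version of the balance of angles in [DKa, Theorem 3.6].

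Our train track is close to the matching diagrams with which Demaine, Kamata, and R. Uehara [DKU] proved the optimality of Dudeney's dissection. Signed areas of formally perturbed polygons are a classical source of invariants, an example being the $J$-invariant of R. Kenyon and J. Smillie [KSm]. Both the area form [Thu] and the intersection form of a train track [PHa, §3.2] are due to W. P. Thurston.

In the plane, E. Kranakis, D. Krizanc, and J. Urrutia [KKU] proved that turning a regular $n$-gon into a square takes linearly many pieces. The doubly covered regular $n$-gon mentioned above shows that, for closed surfaces, the number of vertices alone forces nothing.

## 2. Preliminary remarks

For $w,w'\in\mathbb C$, put $w\times w':=\operatorname{Im}(\overline ww')$. For a sequence of vectors, put
$$[w_1,\dots,w_r]:=\tfrac12\sum_{a<b}w_a\times w_b.$$
When $\sum_aw_a=0$, this is the signed area of the closed polygon with sides $w_a$.

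**2.1. Remark.** *Divide a sequence into consecutive blocks. Its bracket equals the bracket of the sequence of block sums plus the brackets of the blocks. The bracket does not change when we rotate all the vectors, nor when we reflect them and reverse their order. For a closed polygon, it is invariant under cyclic shifts.*

A *marking* of a convex sphere with cone points $v_1,\dots,v_n$ is an isotopy class of standard systems of loops around $v_1,\dots,v_n$. After developing the sphere, the holonomy of the $j$-th loop is a rotation about some point $c_j\in\mathbb C$, by an angle determined by $\kappa_j$. The product of these rotations is $1$, which is a linear equation in the $c_j$'s. Its solutions modulo translations form a $\mathbb C$-linear space $H$ of dimension $n-2$. So, a marked sphere has a *period vector* $c\in H$, defined up to rotation.

**2.2. Remark** [Thu, Propositions 3.2 and 3.3], see also [Tro]. *The map $\Sigma\mapsto[c]\in\mathbb P_{\mathbb C}H$ provides local coordinates on the space of marked convex spheres of area $1$ and curvatures $\kappa$. Near any marked sphere, the area of a sphere with curvatures $\kappa$ equals $h(c,c)$, where $h$ is a hermitian form on $H$ of signature $(1,n-3)$.*

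**2.3. Definition.** A subset of $C(\kappa)$ has *dimension at most* $d$ if the points $[c]$ of its elements, taken with all markings, lie in a countable union of semialgebraic subsets of $\mathbb P_{\mathbb C}H$ of real dimension at most $d$. If $d<2n-6$, such a subset is meagre and has measure zero.

Let $\Delta$ be a geodesic triangulation of a marked convex sphere $\Sigma$ whose vertices include the cone points. Develop the triangles into $\mathbb C$ along a spanning tree of the dual graph. Every side $s$ of a triangle, oriented counterclockwise, becomes a vector $z_s$. These vectors satisfy
$$z_{s_1}+z_{s_2}+z_{s_3}=0,\qquad z_{s^*}=-\lambda_sz_s .$$
Here $s_1,s_2,s_3$ are the sides of a triangle, $s,s^*$ are the two sides along an edge, and $\lambda_s$ belongs to the group generated by the $e^{i\kappa_j}$'s.

Keeping the $\lambda_s$'s fixed, denote by $Z$ the $\mathbb C$-linear space of all solutions. Let $A(z)$ be the sum of the signed areas of the triangles of $z\in Z$.

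**2.4. Remark.** *There is a $\mathbb C$-linear map $\Pi:Z\to H$, determined by $\kappa$ and the combinatorial data, that sends the developed triangulation to its period vector. We have $A(z)=h(\Pi z,\Pi z)$ for all $z\in Z$.*

**Proof.** A point of $Z$ close to the given one defines a convex sphere with the same curvatures. Indeed, the angle sums at the vertices vary continuously and are fixed modulo $2\pi$. For such a sphere, $c_j-c_1$ is the sum of the developed edges along a fixed path. Hence, it is a linear combination of the $z_s$'s with constant coefficients in $\mathbb Z[e^{\pm i\kappa_1},\dots,e^{\pm i\kappa_n}]$. This defines $\Pi$. The assertions $\Pi z\in H$ and $A(z)=h(\Pi z,\Pi z)$ are polynomial identities that hold on an open subset of $Z$.

**2.5. Remark.** *We can add cuts to a dissection, without changing the number of pieces, so that every piece becomes an open disc.*

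**Proof.** If $G$ is disconnected, join two of its components by a simple polygonal arc inside a piece, and add the image of this arc to $G'$. No cycle is created in $G$, so no piece gets disconnected. Once $G$ is connected, the components of its complement in the sphere are discs.

**2.6. Remark** [ShS], [AAOS]. *Let $x$ be a regular point of a convex sphere with $n$ cone points. The cut locus of $x$, together with the cone points, is a tree whose leaves are cone points. Its edges, taken between cone points and branch points, are geodesic segments; there are at most $2n-3$ of them. Its complement unfolds onto a plane polygon that is star-shaped about $x$, with shortest paths from $x$ going to radial segments.*

Thus, the sphere is cut into fewer than $4n$ triangles that lie in the plane without overlap and have the common vertex $x$.

**2.7. Remark.** *A triangle with longest side $s\in\,]\frac\ell2,\ell]$ can be cut into at most $9$ convex pieces that form a rectangle of width $\ell$.*

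**Proof.** Cut along the midline parallel to the longest side and along the altitude of the small triangle. The 3 pieces form a rectangle of width $s$. As $1\leqslant\ell/s<2$, the classical slide along a diagonal cut turns this rectangle into one of width $\ell$, with 3 convex pieces. Superpose the two dissections.

## 3. Technical lemmas

A *track* $\tau$ is a finite graph embedded in a surface, with the half-edges at every vertex divided into two nonempty groups, each consecutive in the cyclic order. The vertices are called *switches* and the edges, *branches*. A *weight* assigns a real number to every branch so that the two groups at each switch have equal sums.

A *direction* at a switch declares one group outgoing and the other incoming. We transport directions along a branch by requiring that it be outgoing at one end and incoming at the other. This defines a double cover of $\tau$, hence of its regular neighbourhood. A loop is *even* if it lifts to a loop, and *odd* otherwise.

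Let $\tau$ be connected, with regular neighbourhood $N$. If $N$ is oriented, order each group clockwise and put, for weights $l,m$,
$$\omega(l,m):=\sum_{\text{groups}}\ \sum_{a<b}(m_al_b-l_am_b).$$
We call $\tau$ *essential* if $N$ is orientable and either has positive genus or has at least $4$ odd boundary circles.

**3.1. Lemma.** *If $N$ is oriented and $\tau$ is not essential, then $\omega=0$.*

**Proof.** The surface $N$ is planar. The number of its odd boundary circles is even, so it equals $0$ or $2$. A double cover of the sphere with $0$ or $2$ branch points is a union of spheres. Hence, the double cover of $N$ is planar. Lifting the weights doubles $\omega$. So, we may assume that $\tau$ is consistently directed and lies in a planar surface. Then $l,m$ are 1-cycles, and their intersection number $l\cdot m$ vanishes.

It remains to recall how $l\cdot m$ is computed (cf. [PHa, §3.2]). Push $m$ slightly to the left of $\tau$. Near a switch, the copy of a branch $b$ crosses those branches $a$ of the same group that lie to its left. The crossings in the outgoing and in the incoming group have opposite signs. Up to a global sign,
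$$l\cdot m=\sum_{\text{outgoing}}\ \sum_{a<b}l_am_b-\sum_{\text{incoming}}\ \sum_{a>b}l_am_b .$$
Therefore, $\pm\omega(l,m)=l\cdot m-m\cdot l=0$. ∎

**3.2. Lemma.** *Let $X$ be a closed connected surface, not necessarily orientable. Let $V\subset X$ be a finite set equipped with numbers $\kappa_v>0$ of sum $8\pi$, and let $\tau\subset X\setminus V$ be a track. Suppose that there is a flat euclidean plane bundle over $X\setminus V$ such that*

- *the holonomy around $v\in V$ is a rotation by $\pm\kappa_v$;*
- *the holonomy along a loop that preserves the orientation of $X$ is a rotation;*
- *the holonomy along an even (respectively, odd) loop in $\tau$ has the eigenvalue $1$ (respectively, $-1$).*

*Then $\tau$ has at most $4-\frac12\chi(X)$ essential components.*

**Proof.** Take disjoint regular neighbourhoods of the essential components in $X\setminus V$. Let $p$ of them have positive genus, and let $N_1,\dots,N_q$ be the planar ones.

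Every neighbourhood of positive genus contains an even nonseparating simple loop. Indeed, for standard generators $\alpha,\beta$ of a handle, one of $\alpha,\beta,\alpha\beta$ is even. The holonomy along this loop is a rotation with eigenvalue $1$, hence is trivial. Cut along one such loop in each of the $p$ neighbourhoods and cap the holes with discs. We get a closed connected surface $X_1$ with $\chi(X_1)=\chi(X)+2p$, and the flat bundle extends over $X_1\setminus V$. If $q=0$, the inequality $\chi(X_1)\leqslant2$ finishes the proof. So, let $q>0$.

Consider all closed discs in $X_1$ that are bounded by an odd boundary circle of some $N_j$. The holonomy along the boundary of such a disc $B$ is the rotation by $\pi$. It is also the rotation by $\sum_{v\in B}\pm\kappa_v$. Hence, $\sum_{v\in B}\kappa_v\geqslant\pi$.

Among these discs, those minimal under inclusion have disjoint interiors. Indeed, the boundary of one cannot lie in the interior of another, as it would bound a smaller disc there. So, there are at most $8$ minimal discs. Remove a point of $V$ from each of them and denote the resulting surface by $X_2$. Then
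$$\chi(X_2)\geqslant\chi(X)+2p-8,$$
and no odd boundary circle of the $N_j$'s bounds a disc in $X_2$.

Let $N_j$ have $o_j\geqslant4$ odd and $e_j$ even boundary circles. A component of $X_2\setminus\bigcup_j\operatorname{int}N_j$ has nonpositive Euler characteristic unless it is a disc. There are at most $\sum_je_j$ discs among these components. Consequently,
$$\chi(X_2)\leqslant\sum_j(2-o_j-e_j)+\sum_je_j\leqslant-2q .$$
Together, the two inequalities give $p+q\leqslant4-\frac12\chi(X)$. ∎

## 4. The space of dissections with $k$ pieces

In this section, we fix $\kappa$, $k$, and a marked convex sphere $\Sigma'$ of area 1 with a period vector $c'$. Primed symbols refer to $\Sigma'$.

Let $f$ be a $k$-piece dissection of a marked $\Sigma\in C(\kappa)$ into $\Sigma'$. By Remark 2.5, we assume the pieces $P_1,\dots,P_k$ to be discs. Put $\varepsilon_p:=1$ if $f$ preserves the orientation of $P_p$, and $\varepsilon_p:=-1$ otherwise. Choose geodesic triangulations $\Delta,\Delta'$ that contain $G,G'$ as subgraphs.

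The completion of $P_p$ in its inner metric is a closed flat disc. Its boundary is divided into straight *sides* by the edges of $G$, each edge of $G$ providing two sides in total. The edges of $G'$ divide the same boundary into sides in a second way. We call the arcs of the common refinement *segments*.

Develop $\Delta$ along a dual spanning tree that restricts to a spanning tree inside each piece, and do the same with $\Delta'$. We get points $z\in Z$ and $z'\in Z'$ as in Section 2. Since the pieces are flat and simply connected, $\lambda_s=1$ for all edges outside $G$, and similarly for $G'$.

A segment $a$ of $\partial P_p$ has a vector $\xi_a$ in the first development and a vector $\xi'_a$ in the second. In either sphere, we orient $a$ as a part of the counterclockwise boundary of its piece. There is a number $u_p\in\mathbb C$ with $|u_p|=1$ such that
$$\xi'_a=u_p\xi_a\ \text{ if }\varepsilon_p=1,\qquad\xi'_a=u_p\overline{\xi_a}\ \text{ if }\varepsilon_p=-1.\tag{$*$}$$
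Rotating the second development and then the first one, we achieve $\Pi'z'=c'$ and $u_1=1$.

**4.1. Definition.** The *type* of the dissection consists of all the discrete data chosen above: the triangulations, subgraphs, trees, and markings, the numbers $\lambda_s,\lambda'_s,\varepsilon_p$, and the cyclically ordered segments with their two groupings into sides. There are countably many types.

Given the type of some dissection, denote by $Y$ the set of all $(z,z',\xi,\xi',u)$ such that

- $z\in Z$, $z'\in Z'$, $A(z)=1$, and $\Pi'z'=c'$;
- $|u_p|=1$ for all $p$, $u_1=1$, and $(*)$ holds;
- for every side $s$ provided by $G$, we have $z_s=\sum_{a\subset s}\xi_a\ne0$, and the summands are positive multiples of $z_s$;
- the same holds for $z',\xi'$, and the sides provided by $G'$.

The set $Y$ is semialgebraic. Every dissection of the given type provides a point of $Y$.

**4.2. The track of a dissection.** Pick a dissection of the given type. In each $P_p$, take a closed disc $B_p$ whose complement is a collar of the boundary. Remove the interiors of the $B_p$'s from $\Sigma$ and those of the $fB_p$'s from $\Sigma'$. Glue the remaining surfaces along their boundaries by $f$. We obtain a closed connected surface $X$ with
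$$\chi(X)=4-2k.$$
Across $\partial B_p$, the orientation of $\Sigma$ continues to $-\varepsilon_p$ times that of $\Sigma'$.

Let $V\subset X$ be the set of cone points of both spheres; their curvatures sum to $8\pi$. The two tangent bundles, glued by $df$, form a flat euclidean plane bundle over $X\setminus V$. A loop in general position crosses the circles $\partial B_p$ an even number of times. Hence, the determinant of its holonomy and its effect on the orientation of $X$ are both given by the product of the corresponding $\varepsilon_p$'s.

Place a switch at the midpoint of every edge of $G$ and of $G'$. A segment $a\subset\partial P_p$ lies along an edge $e$ of $G$ and along an edge $e'$ of $G'$. Join the switches $e,e'$ by a branch that runs through the two collars and crosses $\partial B_p$ once. Taking the crossing points in the cyclic order of the segments, we make the branches disjoint outside the switches. The two groups at a switch are given by the two sides along the edge. This is a track $\tau\subset X\setminus V$. Within a group, the order of the segments along the oriented side is the clockwise order with respect to the sphere that contains the switch.

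Identify a direction at a switch in $\Sigma$ with the unit normal to the edge that points towards the outgoing group. At a switch in $\Sigma'$, use the normal that points towards the incoming group. Parallel transport along a branch sends the inner normal of the piece to the inner normal of its image. So, it agrees with the transport of directions. All the hypotheses of Lemma 3.2 are therefore satisfied, and
$$\tau\ \text{has at most}\ k+2\ \text{essential components}.$$

Consider now a smooth path in $Y$, and denote the derivatives at some moment by dots. For an edge $e$ of $G$ with sides $s,s^*$, put $t_e:=\operatorname{Im}(\dot z_s/z_s)$. This *angular velocity* is the same for $s$ and $s^*$ because $\lambda_s$ is constant. Define $t_{e'}$ for the edges of $G'$ in the same way.

**4.3. Lemma.** *Suppose that $\dot u=0$ and that every essential component of $\tau$ contains a switch with zero angular velocity. Then $A(\dot z)=0$.*

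**Proof.** Put $l_a:=|\xi_a|=|\xi'_a|$ and $m_a:=\dot l_a$. The two sides along an edge have equal lengths at all moments. So, $l$ and $m$ are weights on $\tau$.

Let $s$ be a side along an edge $e$ of $G$, with unit direction vector $w$. For $a\subset s$, we have $\xi_a=l_aw$ and $\dot\xi_a=(m_a+it_el_a)w$. Hence,
$$\dot\xi_a\times\dot\xi_b=t_e(m_al_b-l_am_b)\qquad\text{for }a,b\subset s.$$
Denote by $\omega_e$ the sum of $m_al_b-l_am_b$ over all pairs $a<b$ that lie in one side along $e$, the order being that of the oriented side. Define $\omega_{e'}$ similarly, using the orientations of the sides in $\Sigma'$.

The vector $\dot z$ belongs to $Z$, and $\lambda_s=1$ inside the pieces. So, the contributions of the inner edges to the signed area cancel. Thus, $A(\dot z)$ is the sum of the signed areas of the $k$ closed polygons formed by the vectors $\dot z_s$ of the sides of the pieces.

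Let $F$ be the sum of the signed areas of the $k$ closed polygons formed by the $\dot\xi_a$'s. As $\dot u=0$, the relation $(*)$ holds for $\dot\xi,\dot\xi'$. The order of the segments is reversed exactly when $\varepsilon_p=-1$. By Remark 2.1, the $\dot\xi'_a$'s give the same number $F$, and
$$A(\dot z)+\tfrac12\sum_et_e\omega_e=F=A'(\dot z')+\tfrac12\sum_{e'}t_{e'}\omega_{e'} .$$
Since $\Pi'\dot z'=0$, Remark 2.4 gives $A'(\dot z')=0$. It remains to show that
$$\sum_et_e\omega_e-\sum_{e'}t_{e'}\omega_{e'}=0\tag{$**$}$$
when the sums run over the switches of any one component of $\tau$.

Let $N$ be a regular neighbourhood of this component. If a branch $a\subset\partial P_p$ joins $e$ and $e'$, then $(*)$ and $\dot u=0$ imply
$$t_{e'}=\varepsilon_pt_e.$$
So, if one angular velocity in the component vanishes, they all do, and $(**)$ holds. This covers the essential components. It also covers the case of a nonorientable $N$: going along an orientation-reversing loop, we obtain $t_e=-t_e$.

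In the remaining case, orient $N$. Put $\sigma_e=\pm1$ according to whether this orientation agrees at $e$ with that of $\Sigma$. Define $\sigma_{e'}$ by comparing it with the orientation of $\Sigma'$. For a branch as above, $\sigma_{e'}=-\varepsilon_p\sigma_e$. Therefore, there is a number $t$ such that $t_e=t\sigma_e$ and $t_{e'}=-t\sigma_{e'}$ throughout the component. The left-hand side of $(**)$ equals
$$t\Big(\sum_e\sigma_e\omega_e+\sum_{e'}\sigma_{e'}\omega_{e'}\Big)=t\,\omega(l,m),$$
which vanishes by Lemma 3.1. ∎

**4.4. Theorem.** *Let $\Sigma'$ be any convex sphere of area $1$, and let $\kappa=(\kappa_1,\dots,\kappa_n)$ be any curvatures. The spheres in $C(\kappa)$ that admit a $k$-piece dissection into $\Sigma'$ form a set of dimension at most $2k+2$. In particular, for all $\Sigma\in C(\kappa)$ outside a meagre set of measure zero, every dissection of $\Sigma$ into $\Sigma'$ has at least $n-4$ pieces.*

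**Proof.** As there are countably many types, it suffices to bound the dimension of the semialgebraic image of the map $Y\to H$ given by $\Pi z$. Decompose $Y$ into finitely many smooth semialgebraic manifolds. The dimension of the image of such a manifold is the maximal rank of the differential on it [BCR, Chapters 2 and 9].

Pick a switch in each essential component of $\tau$. On a tangent space of one of the manifolds, impose the following real linear conditions:

- $\dot u_p=0$ for $p=2,\dots,k$;
- the angular velocity vanishes at every picked switch;
- $\operatorname{Im}h(\Pi z,\Pi\dot z)=0$.

Since $|u_p|=1$, the first line amounts to $k-1$ conditions. By 4.2, there are at most $(k-1)+(k+2)+1=2k+2$ conditions in total.

Let a tangent vector satisfy them. Differentiating $A(z)=1$, we get $\operatorname{Re}h(\Pi z,\Pi\dot z)=0$. So, $\Pi\dot z$ is orthogonal to the positive vector $\Pi z$. By Remark 2.2, $h$ is negative definite on the orthogonal complement of $\Pi z$. On the other hand, $h(\Pi\dot z,\Pi\dot z)=A(\dot z)=0$ by Remark 2.4 and Lemma 4.3. Hence, $\Pi\dot z=0$. Thus, the rank is at most $2k+2$.

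Finally, $2k+2<2n-6$ when $k<n-4$. ∎

**4.5. Remark.** *Let $\Sigma'$ be the surface of a Platonic solid of area $1$, and let the $\kappa_j$'s be rational multiples of $\pi$. Suppose that, for some marking of $\Sigma\in C(\kappa)$, the real and imaginary parts of the numbers $\frac{c_j-c_1}{c_2-c_1}$, $3\leqslant j\leqslant n-1$, are algebraically independent over $\mathbb Q$. Then every dissection of $\Sigma$ into $\Sigma'$ has at least $n-4$ pieces.*

**Proof.** We can choose $c'$ algebraic. Then every set $Y$, and hence its image in $\mathbb P_{\mathbb C}H$, is defined over the real algebraic numbers. The listed $2n-6$ numbers are affine coordinates on $\mathbb P_{\mathbb C}H$. If $k<n-4$, the image has smaller dimension. So, some nonzero polynomial with algebraic coefficients vanishes on it.

## 5. Dissections with linearly many pieces

Cutting each sphere into triangles and reassembling them into a rectangle is not enough, because superposing two dissections can multiply their numbers of pieces. We need most of the area of the rectangle to be covered by long horizontal cells.

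**5.1. Theorem.** *Let $\Sigma,\Sigma'$ be convex spheres of area $1$, each with at most $n$ cone points and intrinsic diameter at most $D$. Then there is a dissection of $\Sigma$ into $\Sigma'$ with at most $10^5D^3n$ pieces.*

**5.2.** Realize $\Sigma$ as the boundary of a polytope or as a doubly covered polygon, and triangulate the faces. There are fewer than $2n$ triangles, and their sides have length at most $D$. One of them has area at least $\frac1{2n}$, hence inradius at least $r:=\frac1{3nD}$. Apply Remark 2.6 to its incentre $x$.

The cut locus is at distance at least $r$ from $x$. So, we get fewer than $4n$ plane triangles with the common vertex $x$, whose longest sides lie in $[r,2D]$. The triangles are contained in a disc of radius $D$, which implies $1\leqslant\pi D^2$.

Put $L:=2D$ and $\ell_j:=2^{-j}L$ for $j\geqslant0$. A triangle has *class* $j$ if its longest side lies in $]\frac12\ell_j,\ell_j]$. Only classes with $2^j\leqslant L/r=6nD^2$ occur. Let $\alpha_j$ be the total area of class $j$. The triangles of this class lie within distance $\ell_j$ of $x$, so $\alpha_j\leqslant\pi\ell_j^2$. Since $\sum_j\alpha_j=1$, splitting the sum at $2^j=5D$ gives
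$$\sum_j2^j\alpha_j\leqslant5D+4\pi D^2\cdot\frac2{5D}<11D.\tag{5.3}$$

Using Remark 2.7, turn every triangle of class $j$ into a rectangle of width $\ell_j$, and stack these rectangles. Cut the stack horizontally into $2^j$ equal slabs and put the slabs side by side. This gives a band of width $L$ and height $\alpha_j/L$. Stack all the bands and identify the top with the bottom. We obtain the cylinder $[0,L]\times(\mathbb R/L^{-1}\mathbb Z)$.

The cylinder is tiled by rectangular *cells*, each made of at most 9 convex pieces of $\Sigma$. Every horizontal cut of a stack adds at most one cell. So, the number of cells is at most
$$4n+12nD^2\leqslant25nD^2 .$$
The heights of the cells of class $j$ sum to $2^j\alpha_j/L$. By (5.3), the heights of all the cells sum to less than $11D/L$.

**Proof of Theorem 5.1.** Apply 5.2 to both spheres. We get two tilings of the same cylinder. Shift the second one by a uniformly random element of $\mathbb R/L^{-1}\mathbb Z$. Two cells of heights $b,b'$ from different tilings overlap with probability at most $L(b+b')$. Hence, the expected number of overlapping pairs is at most
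$$2\cdot25nD^2\cdot11D=550nD^3.$$
Fix a shift for which this bound holds. Two cells overlap in at most 2 rectangles, and the two dissections cut each such rectangle into at most 81 convex polygons. These polygons assemble into both $\Sigma$ and $\Sigma'$. Their number is at most $162\cdot550nD^3<10^5D^3n$. ∎

**5.4. Corollary.** *Let $K(n)$ be the least number such that any two convex spheres of area $1$, diameter at most $1$, and with at most $n$ cone points admit a dissection with at most $K(n)$ pieces. Then, for all sufficiently large $n$,*
$$n-4\leqslant K(n)\leqslant10^5n.$$

**Proof.** The upper bound is Theorem 5.1. The round sphere of area 1 has intrinsic diameter $\frac12\sqrt\pi<1$. Rescaling a well-distributed inscribed polytope, we get, for every large $n$, a convex sphere $\Sigma'$ of area 1 and diameter less than 1 with exactly $n$ cone points. Let $\kappa$ be its curvatures. The spheres of diameter less than 1 form a nonempty open subset of $C(\kappa)$. By Theorem 4.4, almost all of them require at least $n-4$ pieces to be dissected into $\Sigma'$. ∎
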